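\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\PS}{\mathbb{P}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\dn}{\mathsf{d}}
\newcommand{\lf}{\mathsf{l}}

\title{A short computation of the Witt groups of spinor varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC classes: 11E81, 14M15, 19G12.}

\begin{document}

\begin{abstract}
Hudson, Martirosian and Xie proved that the total Witt group of a spinor variety over a regular base is free, with a basis indexed by even shifted Young diagrams. We give a short proof in which no connecting homomorphism has to be computed. We divide the variety into at most three strata. The middle one contributes nothing, and one pushforward splits the localization sequence of the other two.
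\end{abstract}
\maketitle

\section{Introduction}

The Witt groups of a scheme measure its symmetric bilinear bundles and complexes modulo metabolic ones; see \cite{Balmer} for an introduction. They are not oriented, so a cell decomposition need not provide a basis for them. Balmer and Calm\`es described the connecting homomorphism of the localization sequence in terms of a blow-up \cite{BC}, and used this to treat Grassmannians \cite{BC12}. The spinor varieties $OG_+(n,E)$, which parametrize one of the two families of Lagrangians in a split bilinear space $E$ of rank $2n$, were treated over $\mathbb{C}$ by Zibrowius \cite{Zib} and over a regular base by Hudson, Martirosian and Xie \cite{HMX}. This note gives a simpler proof of the theorem of \cite{HMX}.

Draw a strict partition $\lambda$ with parts at most $n-1$ as a shifted Young diagram inside the staircase frame $(n-1,\dots,2,1)$. The diagram is \emph{even} if each maximal straight segment of its boundary in the interior of the frame has even length. Write $\mathfrak{E}_{n-1}$ for the set of even diagrams and $|\lambda|$ for the number of boxes. For a scheme $X$ over $S$, put
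\[ W^\tot(X)=\bigoplus_{i\in\mathbb{Z}/4}\ \bigoplus_{[\Lambda]\in\Pic(S)/2}W^i(X,\Lambda). \]

\begin{theo}[{\cite[Theorem 1.1]{HMX}}]\label{thm:main}
Let $S$ be a regular noetherian scheme with $\frac12\in\SO_S$, and let $E=\SO_S^{2n}$, $n\geq1$, carry the split hyperbolic form. There are classes $b_\lambda\in W^{|\lambda|}(OG_+(n,E))$ such that, for every $i$ and every line bundle $\Lambda$ on $S$, the map
\begin{equation}\label{eq:basis}
\bigoplus_{\lambda\in\mathfrak{E}_{n-1}}W^{i-|\lambda|}(S,\Lambda)\longrightarrow W^i(OG_+(n,E),\Lambda),\qquad (a_\lambda)\longmapsto\sum b_\lambda\cdot a_\lambda,
\end{equation}
is bijective. Hence, as graded $W^\tot(S)$-modules,
\[ W^\tot(OG_+(n,E))\cong\bigoplus_{\lambda\in\mathfrak{E}_{n-1}}W^\tot(S)[-|\lambda|]. \]
\end{theo}

As in \cite{HMX}, the argument applies to bilinear spaces with a complete flag; see Corollary \ref{cor:flag}.

\begin{exam}
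For $n=7$, the parts of an even diagram form a union of some of the pairs $(6,5)$, $(4,3)$, $(2,1)$. The eight generators have degrees $0,3,7,10,11,14,18,21$.
\end{exam}

The proof in \cite{HMX} starts from the Lagrangians that contain a fixed isotropic line. For odd $n$ the resulting connecting homomorphism is nonzero, and most of the work goes into determining its four components. That calculation uses the blow-up description from \cite{BC}, the excess intersection formula, and projective bundle theorems in arbitrary rank with explicit maps involving Euler classes.

We need none of these. For odd $n$ we fix an isotropic \emph{plane} $V$ and sort the Lagrangians $L$ by the dimension of $L\cap V$. Two parity calculations then finish the proof.
\begin{enumerate}
\item The stratum $\dim(L\cap V)=1$ is an affine bundle over a $\PS^1$-bundle, and the determinant of its normal bundle has odd degree on $\PS^1$. It is therefore invisible to Witt groups.
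\item The stratum $L\cap V=0$ is an iterated affine bundle over a smaller spinor variety. The projection extends to a proper birational model whose relative canonical bundle is a square. Pushing forward from this model extends every Witt class on the stratum to the whole variety.
\end{enumerate}
For even $n$ we take $V$ to be a line, and only the second calculation is needed.

Several ingredients come from earlier work. The stratification is an instance of the relative cellular decompositions of \cite{Karpenko,Brosnan}. Splitting a localization sequence by pulling back to a birational model and pushing forward is the idea of \cite[Theorem 1.4(A)]{BC}, where the model is one blow-up. Our step for even $n$ is that argument, which is also the one used in \cite{HMX}. Symplectic versions of our model occur in Martirosian's two-step blow-up \cite{Mar} and among the generalized Lagrangian flag schemes of Huang and Xie \cite{HX}. The vanishing of twisted Witt groups of $\PS^1$-bundles was exploited for quadrics by Nenashev \cite{Ne} and for flag varieties by Calm\`es and Fasel \cite{CF}. The recursion from $n$ to $n-2$ is due to \cite{HMX}. What we add is its direct derivation from (1) and (2).

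\medskip
\noindent\textbf{Convention.} Schemes are regular and noetherian, with $2$ invertible, and Witt groups are those of the bounded derived category of coherent sheaves. We may and do assume that $S$ is connected. In Sections \ref{sec:geometry} and \ref{sec:witt}, schemes are also separated and of finite Krull dimension, as in the d\'evissage theorem used in \cite{HMX}. Appendix \ref{sec:base} removes these two assumptions from Theorem \ref{thm:main} by a formal argument.

We omit pullbacks of bundles from the notation. For line bundles, $\equiv$ denotes equality in $\Pic/2$. For a morphism $f\colon Y\to X$ of smooth $S$-schemes, $\omega_f=\omega_{Y/S}\otimes\omega_{X/S}^{-1}$. An \emph{affine bundle} is a torsor under a vector bundle.

\section{Geometry of spinor varieties}\label{sec:geometry}

\subsection{Isotropic Grassmann bundles}
Let $E$ be a nondegenerate symmetric bilinear bundle of rank $2n\geq2$ on $S$ that has a Lagrangian. Let $OG(E)$ be the scheme of its Lagrangians and $L$ the tautological bundle, so that $E/L\cong L^\vee$. We use the following classical facts; see \cite{FP}, \cite{Mumford} and \cite[Proposition 6.5]{QSS}.
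\begin{itemize}
\item[(a)] $OG(E)$ is smooth and projective over $S$, with tangent bundle $\wedge^2L^\vee$. Its relative dimension is thus $\binom n2$ and its canonical bundle is $(\det L)^{n-1}$.
\item[(b)] It has two components $OG_\pm(n,E)$, each with geometrically irreducible fibres. Two Lagrangians $L,M$ in a fibre lie in the same component if and only if $n-\dim(L\cap M)$ is even. For $n=1$ both components equal $S$, and the two isotropic lines are dual to each other.
\item[(c)] The Lagrangian complements of a given Lagrangian $M$ form an open subscheme, which is a torsor under $\wedge^2M$.
\item[(d)] Let $V$ be a totally isotropic subbundle of rank less than $n$. In each component, the Lagrangians containing $V$ form a closed subscheme, which $L\mapsto L/V$ identifies with a component of $OG(V^\perp/V)$.
\end{itemize}

\subsection{Flags}
From now on $E$ has a \emph{complete flag}, that is, totally isotropic subbundles $E_1\subset\dots\subset E_n$ with $E_j$ of rank $j$. Each $E_k^\perp/E_k$ inherits one. Let $X$ be either component of $OG(E)$, and put $\Delta=\det E_n$. The next lemma expresses the well-known existence of the Pfaffian line bundle.

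\begin{lem}\label{lem:pfaffian}
On $X$ we have $\det L\equiv\Delta$.
\end{lem}

\begin{proof}
By (b) and (d), each component has exactly one Lagrangian containing $E_{n-1}$. Their quotients by $E_{n-1}$ are dual, so both have determinant $\equiv\Delta$. Let $F$ be the one that meets the members of $X$ in even dimension. The complements of $F$ are dense in $X$, so the determinant $\delta$ of the pairing $L\to F^\vee$ is a nonzero section of $(\det L\otimes\det F)^{-1}$. Since $X$ is regular, it suffices to show that $\delta$ is locally a unit times a square.

Near $x\in X$, lift complements of $L(x)\cap F(x)$ in $L(x)$ and $F(x)$ to summands of $L$ and $F$. These summands pair perfectly. Passing to the orthogonal complement of their sum changes $\delta$ by a unit and reduces us to the case $L(x)=F(x)$. Then $L$ is locally the graph of a skew-symmetric map $A\colon F\to F^\vee$, and $\delta=\det A=\operatorname{Pf}(A)^2$.
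\end{proof}

\subsection{The closed and open strata}\label{sec:strata}
Fix $1\leq k<n$, and put $V=E_k$ and $r=n-k$. Let
\[ \iota\colon Z=\{L\in X: V\subset L\}\hookrightarrow X,\qquad v\colon U=\{L\in X: L\cap V=0\text{ in every fibre}\}\hookrightarrow X. \]
Thus $Z$ is the zero scheme of $V\to E/L$, and $U$ is the open set where the dual map $L\to V^\vee$ is surjective. By (a) and (d), $Z$ has codimension
\[ c=\tbinom n2-\tbinom r2=(n-1)+\dots+(n-k). \]
Let $X'$ be the component of $OG(E)$ whose members meet those of $X$ in dimension congruent to $r$ modulo $2$, and put $Z'=\{M\in X':V\subset M\}$. Both $Z$ and $Z'$ are components of $OG(V^\perp/V)$.

\begin{defi}
Let $Y$ be the scheme of triples $(M,P,L)$, where $M\in Z'$, $L\in X$, and $P$ is a subbundle of rank $r$ of both $M$ and $L$. Let $p\colon Y\to X$ and $q\colon Y\to Z'$ be the projections.
\end{defi}

Choosing first $M$, then $P$, then $L$ factors $q$ as
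\begin{equation}\label{eq:tower}
Y\longrightarrow Gr(r,M)\longrightarrow Z'.
\end{equation}
By (d) and the choice of $X'$, the first arrow is the component of $OG(P^\perp/P)$ that contains the complements of $M/P$. In particular $Y$ is smooth and proper over $S$.

\begin{lem}\label{lem:open}
The morphism $p$ is an isomorphism over $U$, and $\alpha=q\circ p^{-1}\colon U\to Z'$ is a composite of two affine bundles.
\end{lem}
\[ \xymatrix{ Z\ar[r]^-{\iota} & X & U\ar[l]_-{v}\ar[d]^-{\alpha}\ar[dl] \\ & Y\ar[u]^-{p}\ar[r]_-{q} & Z' } \]

\begin{proof}
For $L\in U$, the kernel $L\cap V^\perp$ of $L\to V^\vee$ is a subbundle of rank $r$ meeting $V$ trivially in every fibre. A triple above $L$ satisfies $P\subset L\cap M\subset L\cap V^\perp$, which forces
\[ P=L\cap V^\perp,\qquad M=P\oplus V. \]
Conversely, these formulas define a point of $Y$, because $L\cap M=P$ has rank $r$. This proves the first claim.

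We have also seen that triples in $p^{-1}(U)$ satisfy $P\cap V=0$ and $L\cap M=P$ in every fibre. These two conditions in turn imply $L\cap V=0$. So $p^{-1}(U)$ is obtained from $Z'$ by choosing a complement $P$ of $V$ in $M$, and then a Lagrangian complement $L/P$ of $M/P$. The first choice is a torsor under $\mathcal{H}om(M/V,V)$, and the second is a torsor under $\wedge^2(M/P)$ by (c).
\end{proof}

\subsection{The canonical bundles}

\begin{lem}\label{lem:canonical}
If $r$ is odd, then $\omega_\iota\equiv\Delta^{n-1}$ and $\omega_p\equiv\SO_Y$.
\end{lem}

\begin{proof}
By (a) and (d), $\omega_\iota=\det(L/V)^{r-1}\otimes(\det L)^{1-n}$, so the first claim follows from Lemma \ref{lem:pfaffian}. The Grassmann bundle in \eqref{eq:tower} has relative tangent bundle $\mathcal{H}om(P,M/P)$. Multiplying the canonical bundles of the three stages gives
\[ \omega_{Y/S}=\det(M/V)^{r-1}\otimes\big((\det P)^{k}\otimes\det(M/P)^{-r}\big)\otimes\det(L/P)^{k-1}. \]
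Dividing by $\omega_{X/S}=(\det L)^{n-1}$, we obtain
\[ \omega_p=(\det V)^{1-r}\otimes(\det P)^{r+1}\otimes(\det M)^{-1}\otimes(\det L)^{-r}\equiv\det M\otimes\det L. \]
This is a square by Lemma \ref{lem:pfaffian}, applied to $X'$ and $X$.
\end{proof}

\subsection{The middle stratum}
If $k=1$, then $U=X\setminus Z$. If $k=2$, there is one more stratum. Let $\tau\colon T\hookrightarrow X\setminus Z$ be the closed subscheme defined by the $2\times2$ minors of $V\to E/L$. Its open complement is $U$. Write $\PS(V)$ for the bundle of lines in $V$, and $\ell=\SO(-1)$ for the tautological line.

\begin{lem}\label{lem:middle}
Let $k=2$. There is a composite of affine bundles $T\to\PS(V)\times_SZ''$, where $Z''$ is a component of $OG(V^\perp/V)$. In particular $T$ is smooth over $S$. If $n$ is odd, then $\omega_\tau\equiv\ell\otimes\det V\otimes\Delta$.
\end{lem}

\begin{proof}
Off $Z$, the matrix of $V\to E/L$ locally has an invertible entry. Its $2\times2$ minors therefore vanish exactly when it factors as $V\to V/\ell\to E/L$, with $\ell$ a line subbundle and the second map injective in every fibre. The line $\ell$ is then the kernel. So $T$ represents the pairs $(\ell,L)\in\PS(V)\times_SX$ such that $\ell\subset L$, and $L/\ell$ meets $V/\ell$ trivially in every fibre.

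This is the open stratum of Section \ref{sec:strata} for the base $\PS(V)$, the bilinear space $\ell^\perp/\ell$ with flag $E_2/\ell\subset\dots\subset E_n/\ell$, and the isotropic line $V/\ell$. Lemma \ref{lem:open} gives the first claim. Moreover, (a) gives $\omega_{T/\PS(V)}=\det(L/\ell)^{n-2}$. Since $\omega_{\PS(V)/S}=\ell^{2}\otimes(\det V)^{-1}$, we find
\[ \omega_\tau=\ell^{\,4-n}\otimes(\det V)^{-1}\otimes(\det L)^{-1}. \]
Now apply Lemma \ref{lem:pfaffian}.
\end{proof}

\section{Witt groups of maximal isotropic Grassmannians}\label{sec:witt}

\subsection{Some preliminary results}
Witt groups have pullbacks and products \cite{Balmer,GN}. Multiplication by the tautological form on a line bundle $N$ gives the periodicity isomorphism $W^i(-,\Lambda)\cong W^i(-,N^{2}\otimes\Lambda)$. Beyond this we use four standard results. In their statements $A$ and $B$ are smooth $S$-schemes and $\Lambda$ is a line bundle on $B$.

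\begin{theo}[Pushforward \cite{CH}]\label{thm:push}
A proper $S$-morphism $f\colon A\to B$ of relative dimension $d$ induces maps $f_*\colon W^{i+d}(A,\omega_f\otimes\Lambda)\to W^i(B,\Lambda)$. They are functorial and satisfy the projection formula. They commute with tor-independent base change, and in particular with restriction to open subsets of $B$.
\end{theo}

\begin{theo}[Localization and d\'evissage \cite{Balmer,Gille}]\label{thm:loc}
If $f\colon A\hookrightarrow B$ is a closed embedding of codimension $d$, there is a long exact sequence
\[ \cdots\to W^{i-d}(A,\omega_f\otimes\Lambda)\xrightarrow{f_*}W^i(B,\Lambda)\to W^i(B\setminus A,\Lambda)\to W^{i-d+1}(A,\omega_f\otimes\Lambda)\to\cdots. \]
\end{theo}

\begin{theo}[Homotopy invariance \cite{Gille03}]\label{thm:homotopy}
If $f\colon A\to B$ is an affine bundle, then $f^*\colon W^i(B,\Lambda)\to W^i(A,\Lambda)$ is bijective.
\end{theo}

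\begin{theo}[Projective lines \cite{Walter,Ne}]\label{thm:line}
If $V$ is a vector bundle of rank two on $B$, then $W^i(\PS(V),\SO(-1)\otimes\Lambda)=0$ for all $i$.
\end{theo}

The last result holds because the duality exchanges the two terms of the semiorthogonal decomposition $\langle D^b(B)\otimes\SO(-1),D^b(B)\rangle$. For a published statement in this generality, take negative homotopy groups in part (ii) of the first main theorem of \cite{Rohrbach}.

\subsection{The recursion}
Let $n\geq2$. We use the notation of Section \ref{sec:strata}, with
\[ (k,c,e)=\begin{cases}(1,\ n-1,\ 1)&\text{if $n$ is even,}\\ (2,\ 2n-3,\ 0)&\text{if $n$ is odd.}\end{cases} \]
In both cases $r=n-k$ is odd. By Lemma \ref{lem:canonical}, we can fix square roots of $\omega_\iota\otimes\Delta^{e}$ and of $\omega_p$. We absorb the corresponding periodicity isomorphisms into $\iota_*$ and $p_*$.

\begin{theo}\label{thm:recursion}
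For every $i$ and every line bundle $\Lambda$ on $S$, the map
\[ (\iota_*,\ p_*q^*)\colon\ W^{i-c}(Z,\Delta^{-e}\otimes\Lambda)\oplus W^i(Z',\Lambda)\longrightarrow W^i(X,\Lambda) \]
is bijective. It commutes with multiplication by Witt classes from $S$.
\end{theo}

\begin{proof}
We first show that the restriction $W^*(X\setminus Z,\Lambda)\to W^*(U,\Lambda)$ is bijective. For even $n$ the two schemes coincide. For odd $n$, Lemma \ref{lem:middle} and Theorems \ref{thm:homotopy} and \ref{thm:line} give
\[ W^*(T,\omega_\tau\otimes\Lambda)\cong W^*\big(\PS(V)\times_SZ'',\ \SO(-1)\otimes\det V\otimes\Delta\otimes\Lambda\big)=0, \]
and we apply Theorem \ref{thm:loc} to $\tau$. The localization sequence of $\iota$ therefore reads
\begin{equation}\label{eq:les}
\cdots\to W^{i-c}(Z,\Delta^{-e}\otimes\Lambda)\xrightarrow{\iota_*}W^i(X,\Lambda)\xrightarrow{v^*}W^i(U,\Lambda)\to\cdots.
\end{equation}

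Let $N$ be the chosen square root of $\omega_p$. Since $p$ is an isomorphism over $U$, we get a form $N^2|_U\cong\omega_p|_U\cong\SO_U$ of rank one. Its class $u\in W^0(U)$ satisfies $u^2=1$. Restricting the pushforward to $U$ gives
\[ v^*p_*q^*(z)=u\cdot\alpha^*(z)\qquad\text{for }z\in W^i(Z',\Lambda). \]
The map $\alpha^*$ is bijective by Lemma \ref{lem:open} and Theorem \ref{thm:homotopy}. Thus $v^*\circ p_*q^*$ is bijective in every degree. It follows that \eqref{eq:les} breaks into short exact sequences, and that $p_*q^*$ maps $W^i(Z',\Lambda)$ isomorphically onto a complement of the image of $\iota_*$. The last assertion is the projection formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Even diagrams obey the same recursion, as observed in \cite{HMX}.

\begin{lem}\label{lem:diagrams}
For $n\geq2$, the set $\mathfrak{E}_{n-1}$ is the disjoint union of $\mathfrak{E}_{r-1}$ and $\{\mu^+:\mu\in\mathfrak{E}_{r-1}\}$, where $\mu^+$ is obtained from $\mu$ by adding the $k$ parts $n-1,\dots,n-k$. We have $|\mu^+|=|\mu|+c$.
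\end{lem}

\begin{proof}
Starting at the upper right corner of the frame, follow the lattice path that separates $\lambda$ from its complement. It has $n-1$ steps. The $j$th step goes down ($\dn$) if $n-j$ is a part of $\lambda$, and left ($\lf$) otherwise. The first run of equal letters lies on the frame, and the other runs are the inner segments. So $\lambda$ is even exactly when all runs after the first have even length.

For odd $n$, this says that the word is a concatenation of blocks $\dn\dn$ and $\lf\lf$. For even $n$, it says that the word is one arbitrary letter followed by such a concatenation. In both cases the even words are $\lf^k$ or $\dn^k$ followed by the word of an element of $\mathfrak{E}_{r-1}$.
\end{proof}

Put $e(\lambda)=1$ if $n$ is even and $n-1$ is a part of $\lambda$, and $e(\lambda)=0$ otherwise.

\begin{coro}\label{cor:flag}
Let $E$ have a complete flag, and let $X$ be either component of $OG(E)$. There are classes $b_\lambda\in W^{|\lambda|}(X,\Delta^{e(\lambda)})$ such that
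\[ \bigoplus_{\lambda\in\mathfrak{E}_{n-1}}W^{i-|\lambda|}(S,\Delta^{-e(\lambda)}\otimes\Lambda)\longrightarrow W^i(X,\Lambda),\qquad(a_\lambda)\longmapsto\sum b_\lambda\cdot a_\lambda, \]
is bijective for every $i$ and every line bundle $\Lambda$ on $S$.
\end{coro}

\begin{proof}
For $n=1$ we have $X=S$ and take $b_\emptyset=1$. For $n\geq2$, the schemes $Z$ and $Z'$ are components of $OG(V^\perp/V)$. By induction they carry such classes $b_\mu^Z$ and $b_\mu^{Z'}$, for $\mu\in\mathfrak{E}_{r-1}$, and these are untwisted because $r$ is odd. Set
\[ b_{\mu^+}=\iota_*(b_\mu^Z),\qquad b_\mu=p_*q^*(b_\mu^{Z'}), \]
and apply Theorem \ref{thm:recursion} and Lemma \ref{lem:diagrams}.
\end{proof}

The split form has a complete flag with $\Delta=\SO_S$, so Theorem \ref{thm:main} follows. \qed

\appendix
\section{Arbitrary regular noetherian bases}\label{sec:base}

This appendix is needed only when $S$ is not separated or has infinite Krull dimension. It is a standard reduction to local rings.

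Let $E$ be split and $X=OG_+(n,E)$. Construct the classes $b_\lambda$ over $\mathbb{Z}[\frac12]$ and pull them back to $S$. All schemes in the construction are smooth over the base, so the base change squares of $\iota$ and $p$ are tor-independent. If $S$ is separated and of finite dimension, Theorem \ref{thm:push} shows that the pulled-back classes are those constructed over $S$ from the pulled-back square roots. Hence \eqref{eq:basis} is bijective for these classes and every such $S$.

Now let $S$ be arbitrary. For a closed subset $C\subset S$, consider the version of \eqref{eq:basis} with supports over $C$,
\[ \phi_C\colon\bigoplus_\lambda W_C^{*-|\lambda|}(S,\Lambda)\longrightarrow W_C^*(X,\Lambda). \]
Its components are induced by exact duality-preserving functors, so they are compatible with localization sequences. If $S$ is local, then $S$ and $S\setminus C$ are separated and of finite dimension, and $\phi_C$ is bijective by the five lemma.

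In general we show that $\phi_C$ is bijective by noetherian induction on $C$, the empty case being trivial. Let $s$ be a generic point of $C$, put $S_s=\Spec\SO_{S,s}$, and let $C'$ run over the closed subsets of $C$ not containing $s$. The quotient of $D^b_C(X)$ by the filtered union of the subcategories $D^b_{C'}(X)$ is $D^b_{\{s\}}(X\times_SS_s)$. The localization theorem for triangulated categories with duality \cite{Balmer} gives an exact sequence
\[ \cdots\to\varinjlim_{C'}W^i_{C'}(X,\Lambda)\to W^i_C(X,\Lambda)\to W^i_{\{s\}}(X\times_SS_s,\Lambda)\to\cdots, \]
and likewise with $S$ in place of $X$. The map $\phi$ is bijective on the first terms by induction and on the third terms by the local case. The five lemma shows that $\phi_C$ is bijective. Taking $C=S$ gives Theorem \ref{thm:main} as stated.

\begin{thebibliography}{99}

\bibitem{Balmer} P.~Balmer, Witt groups, in: Handbook of K-theory, Springer, Berlin, 2005, 539--576.

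\bibitem{BC} P.~Balmer and B.~Calm\`es, Geometric description of the connecting homomorphism for Witt groups, Doc. Math. 14 (2009), 525--550.

\bibitem{BC12} P.~Balmer and B.~Calm\`es, Witt groups of Grassmann varieties, J. Algebraic Geom. 21 (2012), 601--642.

\bibitem{Brosnan} P.~Brosnan, On motivic decompositions arising from the method of Bia{\l}ynicki-Birula, Invent. Math. 161 (2005), 91--111.

\bibitem{CF} B.~Calm\`es and J.~Fasel, Trivial Witt groups of flag varieties, J. Pure Appl. Algebra 216 (2012), 404--406.

\bibitem{CH} B.~Calm\`es and J.~Hornbostel, Push-forwards for Witt groups of schemes, Comment. Math. Helv. 86 (2011), 437--468.

\bibitem{FP} W.~Fulton and P.~Pragacz, Schubert varieties and degeneracy loci, Lecture Notes in Math. 1689, Springer, 1998.

\bibitem{Gille03} S.~Gille, Homotopy invariance of coherent Witt groups, Math. Z. 244 (2003), 211--233.

\bibitem{Gille} S.~Gille, The general d\'evissage theorem for Witt groups of schemes, Arch. Math. 88 (2007), 333--343.

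\bibitem{GN} S.~Gille and A.~Nenashev, Pairings in triangular Witt theory, J. Algebra 261 (2003), 292--309.

\bibitem{HX} T.~Huang and H.~Xie, Hermitian K-theory of Lagrangian Grassmannians via reducible Gorenstein models, arXiv:2508.07166.

\bibitem{HMX} T.~Hudson, A.~Martirosian and H.~Xie, Witt groups of spinor varieties, Proc. London Math. Soc. 125 (2022); arXiv:2103.02963.

\bibitem{Karpenko} N.~Karpenko, Cohomology of relative cellular spaces and of isotropic flag varieties, St. Petersburg Math. J. 12 (2001), 1--50.

\bibitem{Mar} A.~Martirosian, Witt groups of maximal isotropic Grassmann bundles, Dissertation, Heinrich-Heine-Universit\"at D\"usseldorf, 2021.

\bibitem{Mumford} D.~Mumford, Theta characteristics of an algebraic curve, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 181--192.

\bibitem{Ne} A.~Nenashev, On the Witt groups of projective bundles and split quadrics: geometric reasoning, J. K-Theory 3 (2009), 533--546.

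\bibitem{QSS} H.-G.~Quebbemann, W.~Scharlau and M.~Schulte, Quadratic and Hermitian forms in additive and abelian categories, J. Algebra 59 (1979), 264--289.

\bibitem{Rohrbach} H.~Rohrbach, The projective bundle formula for Grothendieck--Witt spectra, J. Pure Appl. Algebra 226 (2022); arXiv:2004.07588.

\bibitem{Walter} C.~Walter, Grothendieck--Witt groups of projective bundles, preprint, 2003.

\bibitem{Zib} M.~Zibrowius, Witt groups of complex cellular varieties, Doc. Math. 16 (2011), 465--511.

\end{thebibliography}
\end{document}
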